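\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\sV}{\mathsf V}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Capillary quermassintegral inequalities via Minkowski addition]{Capillary quermassintegral inequalities in a horoball via Minkowski addition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the quermassintegral inequalities of Guo and Weng for capillary hypersurfaces in a horoball, including the equality cases. Their curvature flow is replaced by an explicit Minkowski interpolation with an umbilical cap. After a projective change of coordinates, monotonicity along the interpolation follows from the classical inequality between the mixed volumes of two Euclidean convex bodies. The argument gives the full family of inequalities for horo-convex hypersurfaces with any contact angle $\theta\in(0,\pi)$, and for convex hypersurfaces with $\theta\in(0,\pi/2]$.
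\end{abstract}

\maketitle

\section{Introduction}

Among Euclidean convex bodies with one prescribed quermassintegral, balls minimize those of higher order. This is a consequence of the Alexandrov--Fenchel inequality for mixed volumes \cite{Alex,Sch}. In hyperbolic space the corresponding comparisons have mostly been obtained by curvature flows. Wang--Xia \cite{WX} proved them for closed \emph{horo-convex} hypersurfaces, that is, when the principal curvatures satisfy $\kappa_i\ge1$, and Hu--Li--Wei \cite{HLW} gave a second proof by a locally constrained flow. Recently Wei--Zhang \cite{WZ} treated all convex bodies by a variational argument with curvature measures.

For hypersurfaces that meet a support at a constant angle, flows have been used in the Euclidean ball \cite{SWX,WengX,PS}, in the Euclidean half-space \cite{WWX,HWYZ}, and in a hyperbolic half-space \cite{MW}. In the Euclidean half-space, Mei--Wang--Weng--Xia \cite{MWWX} also developed Minkowski addition and mixed volumes for capillary convex bodies. Guo--Weng \cite{GW} settled the case of a horospherical support. Their proof, the only earlier one we know, establishes the convergence of a fully nonlinear flow with an oblique boundary condition. It uses a boundary tensor maximum principle, curvature estimates and parabolic regularity theory. In this paper we prove their theorems without solving an evolution equation.

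Let $n\ge2$, and let $\mathbb H^{n+1}$ be the half-space $\{x_{n+1}>0\}$ with the metric $\bar g=x_{n+1}^{-2}\delta$. Put
\[
\cH_+=\{x_{n+1}>1\},\qquad \cH=\{x_{n+1}=1\},\qquad E=(0,\dots,0,1),\qquad c=\cos\theta .
\]

\begin{defn}
A \emph{capillary hypersurface} with angle $\theta\in(0,\pi)$ is a smooth compact connected embedded hypersurface $\Sigma$, with interior in $\cH_+$ and nonempty boundary in $\cH$, such that $\bar g(\nu,E)=c$ on $\partial\Sigma$. Here $\nu$ is the unit normal pointing out of the compact region $\widehat\Sigma$ bounded by $\Sigma$ and its wetting domain $\widehat{\partial\Sigma}\subset\cH$. It is \emph{convex} if $\kappa_i\ge0$ for all $i$.
\end{defn}

The \emph{umbilical caps} are the horizontal translates of
\[
C_r=\{x:\ |x-(1-rc)E|=r,\ x_{n+1}\ge1\}.
\]
The principal curvatures of $C_r$ equal $1/r-c$, and are positive for $r$ in the interval $J_\theta=\{r>0: rc<1\}$. Let $W_{k,\theta}$ be the capillary quermassintegrals of \cite{GW}, recalled in Section~\ref{sec:quer}. For $0\le k\le n$, the function $f_k(r)=W_{k,\theta}(\widehat{C_r})$ is strictly increasing on $J_\theta$.

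\begin{theorem}\label{thm:horo}
Let $\theta\in(0,\pi)$, and let $\Sigma$ be a horo-convex capillary hypersurface. For $0\le l<k\le n$, the number $W_{l,\theta}(\widehat\Sigma)$ lies in $f_l(J_\theta)$, and
\begin{equation}\label{eq:main}
W_{k,\theta}(\widehat\Sigma)\ge (f_k\circ f_l^{-1})\bigl(W_{l,\theta}(\widehat\Sigma)\bigr),
\end{equation}
with equality exactly when $\Sigma$ is an umbilical cap.
\end{theorem}

\begin{theorem}\label{thm:convex}
Let $\theta\in(0,\pi/2]$, and let $\Sigma$ be a convex capillary hypersurface that is not totally geodesic. Then all the conclusions of Theorem~\ref{thm:horo} hold. In addition,
\begin{equation}\label{eq:GBC}
W_{n+1,\theta}(\widehat\Sigma)=\frac{|\mathbb S^{n-1}|}{n+1}\int_0^\theta\sin^{n-1}t\,dt .
\end{equation}
\end{theorem}

\begin{remark}
Theorem~1.1 of \cite{GW} is the case $\theta\le\pi/2$, $l\ge1$ of Theorem~\ref{thm:horo}. Theorem~1.2 of \cite{GW} is the case $k=n$, $l\ge1$ of Theorem~\ref{thm:convex}, under the hypothesis that $\widehat\Sigma\subset\widehat{C_R}$ for some $R\in J_\theta$. That hypothesis excludes the totally geodesic capillary hypersurfaces, which exist only for $c>0$ and are the translates of $C_{1/c}$.
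\end{remark}

The proof has two steps. First, the projective map $x\mapsto(x-E)/x_{n+1}$ sends $\Sigma$, and its differential sends the normal field of $\Sigma$, to two convex hypersurfaces with parallel tangent planes. The capillary condition makes the boundary of the second one planar. Certain weighted curvature integrals $P_0,\dots,P_{n+1}$ of $\Sigma$ are therefore mixed volumes, and $P_{j+1}/P_j$ is nonincreasing in $j$. Second, we join $\widehat\Sigma$ to a cap through Euclidean Minkowski combinations with $W_{l,\theta}$ constant. Along this path the derivative of $W_{k,\theta}$ is a positive multiple of $P_{k+1}/P_k-P_{l+1}/P_l\le0$.

The first step is a capillary, horospherical version of a result of Xu \cite{Xu}, also obtained by Bi--Hu \cite{BH}. They express the curvature integrals with weight $\cosh r$ of a closed convex and static convex hypersurface as mixed volumes of two projected bodies, and deduce inequalities between these weighted integrals. Our second step passes from weighted integrals to the unweighted quermassintegrals. It uses the Minkowski addition of \cite{MWWX}, and rests on the observation that this addition is compatible with hyperbolic convexity.

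The one global inequality we use is the textbook Euclidean inequality \eqref{eq:AF}, without its equality case. The appendix recalls a short proof of the case we need. No result of \cite{GW} is assumed.

\medskip
\noindent\textit{Outline.} Section~\ref{sec:prelim} contains the first variation formula and the mixed volume representation. Section~\ref{sec:path} constructs the interpolation. The two theorems are proved in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

Let $x:\Sigma\to\overline{\cH_+}$ be a capillary hypersurface. We write $\ip\cdot\cdot$ for the Euclidean product, $z=x_{n+1}$ for the height, $\xi=\nu/z$ for the Euclidean unit normal, and $w=\ip\xi E$. Let $S$ and $S_\delta=d\xi$ be the hyperbolic and Euclidean Weingarten maps, with eigenvalues $\kappa_i$ and $\kappa_i^\delta$. Then
\begin{equation}\label{eq:conf}
S=zS_\delta-w\,\Id\quad\text{on }\Sigma,\qquad z=1,\quad w=c\quad\text{on }\partial\Sigma .
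\end{equation}
Let $dA$ be the hyperbolic area element and $H_j=\binom nj^{-1}\sigma_j(\kappa)$. Newton's inequality states that $H_j^2\ge H_{j-1}H_{j+1}$ for $1\le j<n$; when $S>0$, equality holds only at umbilical points. Define
\begin{equation}\label{eq:uA}
s=\ip{x-E}\xi,\qquad s_0=1-cw>0,\qquad u=\frac sz,\qquad A=\frac{s_0-cs}{z},
\end{equation}
and
\[
P_j=\int_\Sigma H_ju\,dA\quad(0\le j\le n),\qquad P_{n+1}=\int_\Sigma H_nA\,dA .
\]

\subsection{Convexity of capillary hypersurfaces}
We call $\Sigma$ \emph{admissible} if $S>0$ and $S_\delta>0$.

\begin{lemma}\label{lem:convex}
If $S_\delta\ge0$, then $\widehat\Sigma$ is Euclidean convex. If $S\ge0$, then $\widehat\Sigma$ is hyperbolically convex. If $\Sigma$ is horo-convex, then it is admissible.
\end{lemma}

\begin{proof}
For the second statement pass to the Klein model, which preserves the sign of second fundamental forms. In both of the first two cases, $\widehat\Sigma$ is then bounded by two smooth faces with nonnegative second fundamental form, meeting at an interior angle less than $\pi$. Near the edge it is the subgraph of the minimum of two smooth functions. This minimum is concave, since at each point it is touched from above by a function whose Hessian is nonpositive there. Thus $\widehat\Sigma$ is locally convex. A closed, connected, locally convex subset of $\R^{n+1}$ is convex (Tietze--Nakajima; see \cite{Val}).

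If $S\ge\Id$, then $zS_\delta\ge(1+w)\Id\ge0$, so $\widehat\Sigma$ is Euclidean convex. A point with $w=-1$ would be a lowest point of $\widehat\Sigma$ and would lie on $\partial\Sigma$, where $w=c>-1$. Hence $S_\delta>0$.
\end{proof}

\subsection{The quermassintegrals and their first variation}\label{sec:quer}
Let $\widehat H_l$ be the normalized mean curvatures of $\partial\Sigma$ in $\cH\simeq\R^n$, with respect to the outer normal $\bar\nu$. Put $U_0=|\widehat{\partial\Sigma}|$ and $U_l=\frac1n\int_{\partial\Sigma}\widehat H_{l-1}$ for $1\le l<n$. If $\partial\Sigma$ moves in $\cH$ with normal speed $\hat f$, then $\frac d{dt}U_l=\frac{n-l}n\int_{\partial\Sigma}\widehat H_l\hat f$. The quermassintegrals of \cite{GW} are $W_{0,\theta}=\Vol_{\bar g}(\widehat\Sigma)$ and
\begin{equation}\label{eq:defW}
W_{k+1,\theta}=\frac1{n+1}\Bigl(\int_\Sigma H_k\,dA-\sum_{l=0}^{\min(k,n-1)}d_{kl}U_l\Bigr)-\frac k{n+2-k}W_{k-1,\theta},\qquad 0\le k\le n.
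\end{equation}
Here the last term is absent for $k=0$, and
\[
d_{kk}=c\sin^k\theta,\qquad d_{kl}=\frac{(-1)^{k+l}}{n-l}\binom kl\bigl[(n-k)c^2+k-l\bigr]c^{k-1-l}\sin^l\theta\quad(l<k).
\]
They are invariant under horizontal translations. The next formula is due to Guo--Li--Xia \cite{GLX} for $k\le n$ and to \cite{GW} in top order. We include the computation.

\begin{prop}\label{prop:var}
Put $\gamma_k=\frac{n+1-k}{n+1}$. Along a smooth family of capillary hypersurfaces with angle $\theta$ and hyperbolic normal speed $f$, the quantity $W_{n+1,\theta}$ is constant, and
\begin{equation}\label{eq:var}
\frac d{dt}W_{k,\theta}=\gamma_k\int_\Sigma H_kf\,dA,\qquad 0\le k\le n .
\end{equation}
\end{prop}

\begin{proof}
Write $\partial_tx=zf\xi+T$ with $T$ tangential, so that $\partial_t\xi=S_\delta T-\nabla^\delta(zf)$. Let $\mu$ be the outer unit conormal of $\partial\Sigma$ in $\Sigma$. On $\partial\Sigma$ we have $\xi=\sin\theta\,\bar\nu+cE$ and $E=c\xi-\sin\theta\,\mu$. Differentiating the first relation shows that $S$ preserves $T\partial\Sigma$, with eigenvalues $\kappa'_i=\sin\theta\,\hat\kappa_i-c$, where $\hat\kappa_i$ are the principal curvatures of $\partial\Sigma\subset\cH$. So $\mu$ is principal, with curvature $\kappa_\mu$. On $\partial\Sigma$, the conditions $\partial_tz=\partial_tw=0$ give $\ip T\mu=f\cot\theta$ and $\partial_\mu(zf)=(\kappa_\mu+c)f\cot\theta$. Thus $\partial_\mu f=(1+c\kappa_\mu)\hat f$, where $\hat f=f/\sin\theta$ is the normal speed of $\partial\Sigma$ in $\cH$.

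With $\mathcal N_{k-1}=\partial\sigma_k/\partial S$, the standard variation formula \cite{Reilly} reads
\[
\partial_t(\sigma_k\,dA)=\bigl\{[(k+1)\sigma_{k+1}+(n-k+1)\sigma_{k-1}]f+\operatorname{div}(\sigma_kT-\mathcal N_{k-1}\nabla f)\bigr\}dA .
\]
The boundary flux is $(c\,\sigma_k(\kappa')-\sigma_{k-1}(\kappa'))\hat f$. Let $H'_j=\sum_l\binom jl(-c)^{j-l}\sin^l\theta\,\widehat H_l$, for $0\le j<n$, be the normalized symmetric functions of $\kappa'$. Then
\[
\frac d{dt}\int_\Sigma H_k\,dA=\int_\Sigma[(n-k)H_{k+1}+kH_{k-1}]f\,dA+\frac1n\int_{\partial\Sigma}[(n-k)cH'_k-kH'_{k-1}]\hat f ,
\]
where terms with coefficient zero are omitted. The coefficient of $\widehat H_l$ in the last bracket is $(n-l)d_{kl}$, so the boundary term is $\frac d{dt}\sum_ld_{kl}U_l$. The claim follows from \eqref{eq:defW} by induction, starting with the variation of volume.
\end{proof}

In particular,
\begin{equation}\label{eq:fprime}
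f_k'(r)=\gamma_k\Bigl(\frac1r-c\Bigr)^km(r),\qquad m(r)=\int_{C_r}\frac{s_0}z\,dA>0 .
\end{equation}

\subsection{Mixed volumes and Minkowski formulae}
The mixed volumes $\sV_j$ of convex bodies $L,M\subset\R^{n+1}$ with nonempty interior are defined by
\begin{equation}\label{eq:poly}
\Vol(aL+bM)=\sum_{j=0}^{n+1}\binom{n+1}ja^{n+1-j}b^j\,\sV_j,\qquad a,b\ge0 .
\end{equation}
They are positive, and the Alexandrov--Fenchel inequality \cite[\S5.1 and Theorem 7.3.1]{Sch} gives
\begin{equation}\label{eq:AF}
\sV_j^2\ge \sV_{j-1}\sV_{j+1},\qquad 1\le j\le n .
\end{equation}

Call a smooth embedding $Y:\Sigma\to\R^{n+1}$ a \emph{dome} if it has the following properties.
\begin{itemize}
\item[(a)] $Y_{n+1}>0$ in the interior of $\Sigma$, while $Y_{n+1}=0$ and $dY_{n+1}\ne0$ on $\partial\Sigma$.
\item[(b)] The boundary of the convex hull $L_Y$ of $Y(\Sigma)$ consists of $Y(\Sigma)$ and a flat base in $E^\perp$.
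\item[(c)] The second fundamental form $\mathrm{II}_Y=\ip{dY}{dN}$ is positive definite, where $N$ is the outer unit normal.
\end{itemize}
Note that $N\ne-E$ everywhere. If $\Sigma$ is admissible, then $x-E$ is a dome by Lemma~\ref{lem:convex}.

\begin{lemma}\label{lem:dome}
Let $Y$ be a dome. Let $Z:\Sigma\to\R^{n+1}$ be smooth, with $Z_{n+1}=0$ on $\partial\Sigma$ and $dZ=dY\circ B$, where $B$ has positive eigenvalues. For $a,b\ge0$ not both zero, $F=aY+bZ$ is a dome with the same normal $N$, and $L_F=aL_Y+bL_Z$.
\end{lemma}

\begin{proof}
The map $F$ is an immersion with normal $N$. The form $\mathrm{II}_Z=\mathrm{II}_Y(B\cdot,\cdot)$ is symmetric, so $B$ is self-adjoint for $\mathrm{II}_Y$, and $\mathrm{II}_F>0$. On $\partial\Sigma$ we have $N\neq\pm E$, so $dF_{n+1}\ne0$. By continuity in $(a,b)$, it is positive on inward vectors.

We claim that, for a unit vector $v$, every maximum point $q$ of $\ip Fv$ is a maximum point of $\ip Yv$. The first derivative test, along $\partial\Sigma$ if $q\in\partial\Sigma$, gives $v=\alpha N(q)-\beta E$, with $\beta=0$ if $q$ is interior. The second derivative test gives $\alpha\ge0$; at a boundary point we apply it along $\partial\Sigma$, which has positive dimension. At such a point the inward derivative gives $\beta\ge0$. Now $q$ maximizes $\ip Y{N(q)}$, and if $q\in\partial\Sigma$ it also maximizes $\ip Y{-E}$. This proves the claim.

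The case $v=-E$ gives (a) for $F$. For $v\ne-E$, the face of $L_Y$ with normal $v$ is a convex subset of $Y(\Sigma)$, and so a single point $Y(q_v)$ by (c). Hence $q_v$ is the only maximum point of $\ip Fv$, and the corresponding face of $L_F$ is $\{F(q_v)\}$. Since $q_{N(q)}=q$, the map $F$ is injective and satisfies (b), with outer normal $N$. Finally, the support function $\ip{F(q_v)}v$ of $L_F$ is linear in $(a,b)$.
\end{proof}

\begin{prop}\label{prop:P}
If $\Sigma$ is admissible, then all $P_j$ are positive, and
\begin{align}
P_{j+1}&=\int_\Sigma H_jA\,dA&&(0\le j\le n),\label{eq:mink}\\
P_j^2&\ge P_{j-1}P_{j+1}&&(1\le j\le n).\label{eq:logc}
\end{align}
Moreover, \eqref{eq:mink} also holds with $A$ replaced by a certain positive function $\tilde A$.
\end{prop}

\begin{proof}
The map $\Phi(x)=(x-E)/x_{n+1}$ is projective, so it preserves convexity of sets and definiteness of second fundamental forms. It sends $\cH$ to $E^\perp$. Hence $Y=\Phi\circ x$ is a dome, and
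\begin{equation}\label{eq:dPhi}
z\,d\Phi(v)=v-\ip vE Y,\qquad \det d\Phi=z^{-n-2}.
\end{equation}
Set
\[
Z=\xi-wY-cE .
\]
By \eqref{eq:conf} and \eqref{eq:dPhi}, $Z_{n+1}=w/z-c$ vanishes on $\partial\Sigma$, and for tangent vectors $v$,
\[
dZ(v)=S_\delta v-\ip{S_\delta v}E Y-w\,dY(v)=dY(zS_\delta v-wv)=dY(Sv).
\]
So Lemma~\ref{lem:dome} applies with $B=S$.

Let $N$ and $dA_Y$ be the normal and the area element of $Y$. The Euclidean area element of $\Sigma$ is $z^ndA$, so $\ip{d\Phi(v)}N\,dA_Y=z^{-2}\ip v\xi\,dA$ for every $v\in\R^{n+1}$. By \eqref{eq:dPhi} we have $Y=z\,d\Phi(x-E)$ and $Z=z\,d\Phi(\xi-cx)$. Therefore
\[
\ip YN\,dA_Y=u\,dA,\qquad \ip ZN\,dA_Y=A\,dA .
\]
The dome $aY+bZ$ has area element $\det(a\Id+bS)\,dA_Y$, and its base stays in $E^\perp$. The first variation of Euclidean volume thus gives
\begin{align*}
\partial_a\Vol(aL_Y+bL_Z)&=\int_\Sigma u\det(a\Id+bS)\,dA,\\
\partial_b\Vol(aL_Y+bL_Z)&=\int_\Sigma A\det(a\Id+bS)\,dA .
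\end{align*}
Comparing coefficients with \eqref{eq:poly}, we obtain
\[
(n+1)\sV_j=\int_\Sigma H_ju\,dA,\qquad (n+1)\sV_{j+1}=\int_\Sigma H_jA\,dA,\qquad 0\le j\le n .
\]
This gives $P_j=(n+1)\sV_j>0$, \eqref{eq:mink} and \eqref{eq:logc}. For the last assertion, replace $Z$ by $Z-o$, with $o$ in the relative interior of the base of $L_Z$. The mixed volumes are unchanged, and $\ip{Z-o}N>0$.
\end{proof}

The identities \eqref{eq:mink} are the Minkowski formulae of Guo--Wang--Xia \cite{GWX} and Chen--Pyo \cite{CP}.

\section{A constrained Minkowski interpolation}\label{sec:path}

Throughout this section $\Sigma$ is admissible, and $\xi,w,s,s_0$ refer to $\Sigma$.

\subsection{Preservation of convexity}
For $a,b\ge0$ not both zero, put
\begin{equation}\label{eq:xab}
x_{a,b}=E+a(x-E)+b(\xi-cE).
\end{equation}
Apply Lemma~\ref{lem:dome} to $x-E$ and $\xi-cE$, with $B=S_\delta$. It shows that $x_{a,b}$ parametrizes a capillary hypersurface $\Sigma_{a,b}$ with Euclidean normal $\xi$, and hence with angle $\theta$. We have $\Sigma_{1,0}=\Sigma$ and $\Sigma_{0,r}=C_r$. The height of $\Sigma_{a,b}$ is $z_{a,b}=1+a(z-1)+b(w-c)$, and its Euclidean curvatures are $\kappa_i^\delta/(a+b\kappa_i^\delta)$. By \eqref{eq:conf}, its hyperbolic curvatures are
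\begin{equation}\label{eq:kab}
\kappa_i(a,b)=\frac{(1-a-cb)\kappa_i^\delta+a\kappa_i}{a+b\kappa_i^\delta}.
\end{equation}
Thus $\Sigma_{a,b}$ is admissible whenever $a+cb\le1$, unless $a=0$ and $cb=1$.

\subsection{Variation formulae and barriers}
The functions $\cW_j(a,b)=W_{j,\theta}(\widehat{\Sigma_{a,b}})$, $0\le j\le n$, are smooth. Along a path $(a(t),b(t))$ the hyperbolic normal speed is
\begin{equation}\label{eq:speed}
f=\frac{\dot a\,s+\dot b\,s_0}{z_{a,b}} .
\end{equation}
By \eqref{eq:uA}, the functions $u$ and $A$ of $\Sigma_{a,b}$ satisfy $z_{a,b}u=as+bs_0$ and $z_{a,b}(A+cu)=s_0$. So for $a>0$ we have $f=\alpha A+\beta u$, where $\alpha=\dot b-b\dot a/a$ and $\beta=c\alpha+\dot a/a$ depend only on $t$. Where $\Sigma_{a,b}$ is admissible, \eqref{eq:var} and \eqref{eq:mink} give
\begin{equation}\label{eq:dW}
\frac d{dt}\cW_j=\gamma_j(\alpha P_{j+1}+\beta P_j),
\end{equation}
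with $P_j$ evaluated on $\Sigma_{a,b}$.

For $R\in J_\theta$, the segment $(1-t,tR)$, $0\le t\le1$, consists of admissible hypersurfaces, and its speed has the sign of $Rs_0-s$. By \eqref{eq:var},
\begin{equation}\label{eq:barrier}
\begin{aligned}
s\ge Rs_0&\ \Longrightarrow\ \cW_j(1-t,tR)\le\cW_j(1,0),\\
s\le Rs_0&\ \Longrightarrow\ \cW_j(1-t,tR)\ge\cW_j(1,0).
\end{aligned}
\end{equation}
Since $s$ and $Rs_0$ are the support functions of $\widehat\Sigma-E$ and $\widehat{C_R}-E$ at $\xi$, these two hypotheses hold when $\widehat{C_R}\subset\widehat\Sigma$ and when $\widehat\Sigma\subset\widehat{C_R}$, respectively.

\subsection{Monotonicity}

\begin{prop}\label{prop:ineq}
For each $0\le l\le n$ there is $r\in J_\theta$ such that $W_{l,\theta}(\widehat\Sigma)=f_l(r)$ and $W_{k,\theta}(\widehat\Sigma)\ge f_k(r)$ for $l<k\le n$.
\end{prop}

\begin{proof}
Translate horizontally so that $E$ is interior to the wetting domain. Then $s\ge R_1s_0>0$ for some small $R_1\in J_\theta$. Put $R_2=\max(s/s_0)$ if $c\le0$, and $R_2=1/c$ if $c>0$. We have
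\begin{equation}\label{eq:between}
\cW_l(1-t,tR_1)\le\cW_l(1,0)\le\cW_l(1-t,tR_2),\qquad 0<t\le1 .
\end{equation}
This is \eqref{eq:barrier}, except for the second inequality when $c>0$. In that case the segment $(1-t,t/c)$ has $\alpha=1/(c(1-t))$ and $\beta=0$, so the inequality holds strictly by \eqref{eq:dW}.

By \eqref{eq:var} and \eqref{eq:speed}, both partial derivatives of $\cW_l$ are positive wherever $\Sigma_{a,b}$ is admissible. Hence for each $t\in[0,1]$ there is a unique $b(t)\in[tR_1,tR_2]$ with
\[
\cW_l(1-t,b(t))=\cW_l(1,0).
\]
The function $b$ is continuous on $[0,1]$ by uniqueness. By the implicit function theorem it is smooth on $(0,1)$, with $\dot b>0$. The number $r=b(1)$ satisfies $f_l(r)=W_{l,\theta}(\widehat\Sigma)$. It lies in $J_\theta$, by the strictness in \eqref{eq:between} when $c>0$.

Along the path $(1-t,b(t))$ we have $\alpha=\dot b+b/(1-t)>0$, and \eqref{eq:dW} with $j=l$ gives $\beta=-\alpha P_{l+1}/P_l$. Therefore, by \eqref{eq:logc},
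\[
\frac d{dt}\cW_k=\gamma_k\,\alpha P_k\Bigl(\frac{P_{k+1}}{P_k}-\frac{P_{l+1}}{P_l}\Bigr)\le0 .
\]
Comparing $t=0$ with $t=1$ gives $W_{k,\theta}(\widehat\Sigma)\ge f_k(r)$.
\end{proof}

\begin{remark}
For $l<n$ the speed of this path is proportional to $(P_l/P_{l+1})A-u$. The flow in \cite{GW} has speed $(H_{k-1}/H_k)A-u$. Replacing a pointwise quotient by a quotient of integrals is what makes the deformation explicit.
\end{remark}

\section{The quermassintegral inequalities and the Gauss--Bonnet--Chern formula}\label{sec:proofs}

Write $r_j=f_j^{-1}(W_{j,\theta}(\widehat\Sigma))$. The inequalities \eqref{eq:main} say that $r_0\le r_1\le\dots\le r_n$.

\subsection{Proof of Theorem \ref{thm:horo}}\label{sec:pf1}
We prove the theorem for all admissible $\Sigma$, which suffices by Lemma~\ref{lem:convex}. The inequalities are Proposition~\ref{prop:ineq}, and caps give equality by translation invariance.

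Suppose that equality holds in \eqref{eq:main}. Then $r_{k-1}=r_k=:r$. Translate so that $E$ is interior to the wetting domain, which makes $u>0$, and put
\[
\lambda=\frac1r-c>0,\qquad G=H_k-\lambda H_{k-1}.
\]
Consider a smooth family of capillary hypersurfaces $\Sigma_t$, $t\ge0$, that starts at $\Sigma$ with speed $f$ and satisfies $r_{k-1}\le r_k$. By \eqref{eq:var} and \eqref{eq:fprime},
\begin{equation}\label{eq:EL}
\int_\Sigma Gf\,dA=\lambda^km(r)\,\frac d{dt}\Big|_{t=0}(r_k-r_{k-1})\ge0 .
\end{equation}
Admissibility is an open condition, so $f$ may be any smooth function with compact support in the interior. Hence $G=0$. Proposition~\ref{prop:P} now gives
\begin{align*}
\int_\Sigma\frac{H_{k-1}^2-H_kH_{k-2}}{H_{k-1}}\,\tilde A\,dA&=P_k-\lambda P_{k-1}=\int_\Sigma Gu\,dA=0&&\text{if }k\ge2,\\
\int_\Sigma(H_1^2-H_2)\,u\,dA&=\lambda P_1-P_2=-\int_\Sigma GA\,dA=0&&\text{if }k=1.
\end{align*}
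By Newton's inequality $\Sigma$ is umbilical. Since $S_\delta>0$, it lies in a Euclidean sphere, and the contact angle makes it an umbilical cap.\qed

\subsection{Proof of Theorem \ref{thm:convex}}
Now $c\ge0$, and the only new point is that $S$ may be singular. The projection and touching arguments in the next lemma, and the two speeds used in (iii), are adapted from \cite{GW}.

\begin{lemma}\label{lem:weak}
Let $\Sigma$ be as in Theorem~\ref{thm:convex}.
\begin{itemize}
\item[(i)] We have $w\ge0$, and $w>0$ if $c>0$. Consequently $\kappa_i^\delta\ge w/z\ge0$, the body $\widehat\Sigma$ is Euclidean convex, and $\Sigma$ is admissible if $S>0$.
\item[(ii)] A horizontal translate of $\widehat\Sigma$ lies in $\widehat{C_R}$ for some $R\in J_\theta$, and $S>0$ at some point.
\item[(iii)] $\Sigma$ is a smooth limit of admissible hypersurfaces with angle $\theta$.
\end{itemize}
\end{lemma}

\begin{proof}
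(i) By Lemma~\ref{lem:convex}, the totally geodesic hyperplane tangent to $\Sigma$ at $q\in\partial\Sigma$ supports $\widehat\Sigma$. That is,
\begin{equation}\label{eq:support}
2\ip{y-q}{\xi(q)}+c|y-q|^2\le0\qquad\text{for all }y\in\widehat\Sigma .
\end{equation}
In particular $\ip{y-q}{\bar\nu(q)}\le0$. So the vertical projection $\bar y\in\cH$ of $y$ lies in the wetting domain, as otherwise the point $q$ nearest to $\bar y$ would violate this. Vertical segments are geodesics, so $[\bar y,y]\subset\widehat\Sigma$. Hence $w\ge0$, and $\widehat\Sigma$ is Euclidean convex. If $w=0$ at an interior point $y$ of $\Sigma$, the Euclidean tangent plane there also supports $\widehat\Sigma$ at $\bar y$. Then $\bar y\in\partial\Sigma$, and \eqref{eq:support} with $q=\bar y$ forces $c=0$.

(ii) If $c=0$, any large $R$ gives the inclusion. If $c>0$, then \eqref{eq:support} defines a ball of radius $1/c$ centred on $\{x_{n+1}=0\}$. Suppose that these balls coincide for all $q$. Then $\partial\Sigma$ bounds a totally geodesic cap in their common boundary. This cap lies in $\widehat\Sigma$ by hyperbolic convexity, and hence equals $\Sigma$, which is excluded. So $\widehat\Sigma$ lies in two distinct such balls, and thus in the open ball of radius $1/c$ about the midpoint of their centres. After translating that midpoint to the origin, $\widehat\Sigma\subset\widehat{C_R}$ for $R$ slightly less than $1/c$.

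Decrease $R$ until $C_R$ touches $\Sigma$. At a point of contact the normals agree; on $\partial\Sigma$ this uses the common contact angle. There $S\ge(1/R-c)\Id$ as quadratic forms on a half-space of tangent vectors, and therefore on all of them.

(iii) If $c>0$, use the dilations $\Sigma_{a,0}$ with $a\uparrow1$, together with (i) and the pointwise formula \eqref{eq:kab}. If $c=0$, let $x_\varepsilon=x-\varepsilon|x-E|^2\xi$. On $\partial\Sigma$ the vector $\xi$ is horizontal, $\mu=-E$ is principal, and $\partial_\mu|x-E|^2=0$. So $x_\varepsilon$ still meets $\cH$ orthogonally. Its initial speed is $f=-|x-E|^2/z=2-2\cosh d_{\mathbb H}(x,E)$, which satisfies $\bar\nabla^2f=(f-2)\bar g$. Thus
\[
\partial_\varepsilon S|_{\varepsilon=0}=-\nabla^2f+f(\Id-S^2)=2\,\Id+(\bar\nabla_\nu f)S-fS^2 .
\]
The curvatures of $x_\varepsilon$ are therefore $(1+O(\varepsilon))\kappa_i+2\varepsilon+O(\varepsilon^2)>0$ for small $\varepsilon>0$, and $x_\varepsilon$ is admissible by (i).
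\end{proof}

\noindent\textit{The inequalities.}
By (ii), the approximating bodies in (iii) eventually lie between horizontal translates of two fixed caps with radii in $J_\theta$. By \eqref{eq:barrier} at $t=1$, their radii $r_j$ stay in a compact subset of $J_\theta$. Hence the $r_j$ are defined for $\Sigma$, and \eqref{eq:main} passes to the limit. So do \eqref{eq:mink} and \eqref{eq:logc}.

\medskip
\noindent\textit{The equality case.}
Suppose that equality holds, and keep the normalization and the notation of Section~\ref{sec:pf1}. It suffices to prove that $S>0$, since $\Sigma$ is then admissible. Inequality \eqref{eq:EL} holds for every variation through convex capillary hypersurfaces.

For $(a,b)$ near $(1,0)$, formula \eqref{eq:xab} still defines a capillary embedding, with curvatures \eqref{eq:kab}. The paths $(1-t,0)$ and $(1-ct,t)$ preserve convexity and have initial speeds $-u$ and $A$. So \eqref{eq:EL} gives $P_k\le\lambda P_{k-1}$ and $P_{k+1}\ge\lambda P_k$. Moreover $P_k^2\ge P_{k-1}P_{k+1}\ge\lambda P_{k-1}P_k$, and $P_k>0$ by (ii). Hence
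\begin{equation}\label{eq:Gu}
\int_\Sigma Gu\,dA=P_k-\lambda P_{k-1}=0 .
\end{equation}

Let $\varphi$ be smooth with compact support in $\{w>0\}\setminus\partial\Sigma$. The curvatures of $\Sigma_{1-t,0}$ are at least $tw/z$. Adding $t\varepsilon\varphi\xi$ to $x_{1-t,0}$ changes them by $O(t|\varepsilon|)$, and only on the support of $\varphi$. For small $\varepsilon$ of either sign this variation therefore preserves convexity. Its initial speed is $-u+\varepsilon\varphi/z$, so \eqref{eq:EL} and \eqref{eq:Gu} give $G=0$ on the closure of $\{w>0\}$.

The complement $O$ of this closure is empty unless $c=0$. On $O$ we have $w=0$, so $O$ is locally a vertical cylinder and $S=zS_\delta$. From $y\in O$, move vertically upwards to the first point $y^*\in\Sigma\setminus O$. Then $\kappa(y)=\tau\kappa(y^*)$ with $\tau=z(y)/z(y^*)<1$, and so $G(y)\le\tau^{k-1}G(y^*)=0$. By \eqref{eq:Gu}, $G=0$ on all of $\Sigma$.

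If $H_j=\lambda H_{j-1}$ on $\Sigma$ for some $j<n$, then $H_{j+1}\le\lambda H_j$ by Newton's inequality; where $H_{j-1}=0$ both sides vanish. By \eqref{eq:mink},
\[
\int_\Sigma(H_{j+1}-\lambda H_j)u\,dA=\int_\Sigma(H_j-\lambda H_{j-1})A\,dA=0,
\]
so $H_{j+1}=\lambda H_j$. By induction $H_n=\lambda H_{n-1}$. We finish with an open and closed argument as in \cite{SWX,GW}. On the nonempty open set $\{S>0\}$ we have $\sum_i\kappa_i^{-1}=n/\lambda$, so $\kappa_i\ge\lambda/n$. This set is therefore closed, and it is all of $\Sigma$.

\medskip
\noindent\textit{The Gauss--Bonnet--Chern formula.}
By (iii) we may assume that $\Sigma$ is admissible. Proposition~\ref{prop:var}, applied to the family $\Sigma_{a,b}$, gives $W_{n+1,\theta}(\widehat\Sigma)=W_{n+1,\theta}(\widehat{C_r})$ for all $r>0$. As $r\to0$, the volume of $\widehat{C_r}$ and the quantities $U_0,\dots,U_{n-1}$ tend to zero, while
\[
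\int_{C_r}H_j\,dA=\Bigl(\frac1r-c\Bigr)^jr^n\Bigl(|\mathbb S^{n-1}|\int_0^\theta\sin^{n-1}t\,dt+O(r)\Bigr).
\]
Only the term with $j=n$ survives in the recursion \eqref{eq:defW}, and \eqref{eq:GBC} follows.\qed

\appendix
\section{The mixed volume inequality for two domes}

We used \eqref{eq:AF} only for the bodies $L_Y,L_Z$ of Lemma~\ref{lem:dome}. Here is a direct proof of that case. It is the argument of Shenfeld--van Handel \cite{SvH}, following Hilbert and Alexandrov; versions with boundary appear in \cite{MWWX,GL}.

Exchanging $Y$ and $Z$ if necessary, assume $j<n$. Translate both horizontally so that $h_Y=\ip YN$ and $h_Z=\ip ZN$ are positive. Give $\Sigma$ the metric induced by $N$, and identify $T\Sigma$ with $N^\perp$ by $dN$. For $\varphi\in C^\infty(\Sigma)$, the map $F_\varphi=\nabla\varphi+\varphi N$ has differential $R_\varphi=\nabla^2\varphi+\varphi\,\Id$. We have $Y=F_{h_Y}$ and $Z=F_{h_Z}$, with $R_{h_Y},R_{h_Z}>0$.

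Let $\mathcal D$ be the space of $\varphi$ with $\ip{F_\varphi}E=0$ on $\partial\Sigma$. This boundary condition is oblique: the tangential part $E^\top$ of $E$ is transversal to $\partial\Sigma$, because $dY_{n+1}(E^\top)=\ip{R_{h_Y}E^\top}{E^\top}>0$. Write $D(\varphi_1,\dots,\varphi_n)$ for the mixed discriminant of $R_{\varphi_1},\dots,R_{\varphi_n}$. The form
\[
\sV(\varphi_0,\dots,\varphi_n)=\frac1{n+1}\int_\Sigma\varphi_0D(\varphi_1,\dots,\varphi_n)=\frac1{(n+1)!}\int_\Sigma\det(F_{\varphi_0},dF_{\varphi_1},\dots,dF_{\varphi_n})
\]
is symmetric on $\mathcal D$ by Stokes' theorem, since all columns of $\det(F_{\varphi_0},F_{\varphi_1},dF_{\varphi_2},\dots,dF_{\varphi_n})$ lie in $E^\perp$ along $\partial\Sigma$. When all arguments equal $ah_Y+bh_Z$, its value is $\Vol(aL_Y+bL_Z)$.

Let $*$ stand for $j-1$ copies of $h_Z$ and $n-j-1$ copies of $h_Y$. Then $Q(\varphi,\psi)=\sV(\varphi,\psi,h_Y,*)$ equals $\int_\Sigma\varphi\,\mathcal L\psi\,d\rho$, where
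\[
\mathcal L\psi=h_Y\frac{D(\psi,h_Y,*)}{D(h_Y,h_Y,*)},\qquad d\rho=\frac{D(h_Y,h_Y,*)}{(n+1)h_Y}\,d\mathrm{vol}.
\]
The operator $\mathcal L$ is elliptic and symmetric on $\mathcal D$, so it defines a self-adjoint Robin problem with a basis of eigenfunctions. Since $\mathcal Lh_Y=h_Y>0$, its largest eigenvalue is $1$ and is simple. Alexandrov's matrix inequality \cite[Theorem 1.3]{SvH} states here that $D(\psi,h_Y,*)^2\ge D(\psi,\psi,*)D(h_Y,h_Y,*)$. Hence
\[
\int_\Sigma(\mathcal L\psi)^2\,d\rho\ge\sV(h_Y,\psi,\psi,*)=\int_\Sigma\psi\,\mathcal L\psi\,d\rho,\qquad\psi\in\mathcal D .
\]
So no eigenvalue lies in $(0,1)$, and $Q(\psi,\psi)\le0$ whenever $Q(\psi,h_Y)=0$. The choice $\psi=h_Z-(\sV_j/\sV_{j-1})h_Y$ gives \eqref{eq:AF}.

\end{document}
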